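# The K(1)-local sphere for cyclic groups of odd prime-power order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang computed the spoke-graded homotopy of the $KU_G/p$-local sphere for $G=C_p$, $p$ odd. We compute these groups for every $G=C_{p^n}$, in every bidegree. We then treat the full $RO(G)$-grading. We find the number of generators of every group, and we determine all the groups for $G=C_{p^2}$. For $p\ge5$ we give explicit presentations of the homotopy Mackey functors on a subgroup of finite index in $RO(G)$.

## 1. Introduction

Fix an odd prime $p$, let $G=C_{p^n}$ with $n\ge 1$, and put
$$J=L_{KU_G/p}S_G\simeq F(EG_+,S_{K(1)}).$$
Let $\lambda$ be a faithful complex character, and let $S^\sigma$ be the cofibre of $G_+\to S^0$. Put $S^{(2k)}=S^{k\lambda}$ and $S^{(2k+1)}=S^{k\lambda}\wedge S^\sigma$. The homotopy orbit spectrum of $S^{(j)}$ is the stunted lens spectrum $BG_j^\infty$. The spoke-graded groups [HSW, BHZ], indexed as in [H], are
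$$\pi_{i,j}=[\Sigma^{i-j}S^{(j)},J]^G=S_{K(1)}^{\,j-i}(BG_j^\infty).$$

### Previous results

- For $n=1$, Huang [H] computed all the groups $\pi_{i,j}$ and their Euler class, restriction and transfer maps. That paper also shows that $L_{K(1)}BG^\infty_{2k+1}$ is independent of $k$. Balderrama [B1] had treated $C_2$.
- In integer degrees, the homotopy Mackey functors are known for odd $p$-groups [BGS, C+] and for finite abelian groups [Li]. Li also reduces the $RO(G)$-graded problem for nilpotent groups to their Sylow subgroups.
- For all $n$, Balderrama, Hou and Zhang [BHZ] computed the torsion-free groups $\pi_{j,j}$ for $j>0$.

For $n\geq2$, I know of no earlier determination of the torsion groups outside integer degrees.

### New results

Write $v$ for the $p$-adic valuation, and put $\mathsf Z(b_1,\dots,b_r)=\bigoplus_i\mathbb Z_p/p^{b_i}$. Our conventions are $v(0)=\infty$, $p^\infty=0$ and $\infty-\infty=\infty$. The symbol $\mathbf 1$ denotes an indicator.

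**Theorem A.** *Let $k,m\in\mathbb Z$.*

1. *There is an equivalence $L_{K(1)}BG_{2k+1}^\infty\simeq L_{K(1)}\Sigma^\infty BG$.*
2. *If $j=2k+1$, or if $j=2k$ and $p-1\nmid k+m$, then*
$$\pi_{j+2m-1,\,j}\cong\bigoplus_{l=1}^n\mathbb Z_p/p^lm .$$
3. *If $j=2k$ and $p-1\mid k+m$, put $s=\max(1,n-v(k))$ and $b=\min\big(\max(0,v(k)+1-n),\,1+v(m)\big)$. Then*
$$\pi_{j+2m-1,\,j}\cong \mathsf Z\big(b,\ s+1+v(m)+v(k+m)-b\big)\oplus\bigoplus_{1\le l\le n,\ l\ne s}\mathbb Z_p/p^lm .$$
4. *The group $\pi_{j+2m,j}$ is $\mathbb Z_p$-free. Its rank is $n\mathbf 1_{m=0}$ for $j=2k+1$, and $n\mathbf 1_{m=0}+\mathbf 1_{k+m=0}$ for $j=2k$.*

The case $n=1$ is the main additive theorem of [H]. Euler class, restriction and transfer maps are given in Corollary 4.3.

For $n\ge2$ the spoke degrees cover only part of $RO(G)$. Every element of $RO(G)$ is $V$ or $V-1$ for a virtual complex representation $V$. By §2 we may assume that
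$$V=\sum_{i=0}^na_i\lambda^{p^i}.$$
Put
$$d_l=\dim_{\mathbb C}V^{C_{p^l}}=\sum_{i\ge l}a_i,\qquad \mu_l=d_l+\sum_{i<l}p^{i-l}a_i .$$
Then $p\mu_l=\mu_{l-1}+(p-1)d_l$. Call $l\ge2$ *resonant* if the distance from $\mu_{l-1}$ to $(p-1)\mathbb Z$ is less than $1$. For $l\ge1$ put $h_l=1+v(d_l)$, except that $h_1=2+v(d_0d_1)$ when $p-1\mid d_0$.

**Theorem B.** *Let $V$ be arbitrary.*

1. *The group $\pi_VJ$ is free of rank $\#\{l:d_l=0\}$. If this rank is zero, then $\pi_{V-1}J$ has order $\prod_{l=1}^np^{h_l+n-l}$.*
2. *The minimal number of generators of $\pi_{V-1}J$ over $\mathbb Z_p$ is $n+1$ if $\mu_n\in(p-1)\mathbb Z$, and $n$ otherwise.*
3. *Suppose that $\mu_1\notin(p-1)\mathbb Z$, and that $h_l\le h_i+l-1-i$ whenever $l$ is resonant and $1\le i<l$. Then*
$$\pi_{V-1}J\cong\mathsf Z(h_1+n-1,\ h_2+n-2,\ \dots,\ h_n).$$

Part 1 is an elementary determinant calculation. The inequalities in part 3 hold, for instance, if $p\nmid d_l$ for each resonant $l$.

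To describe the Mackey functors we need some explicit lattices. Put $k=a_0$ and $\kappa=1+p$, and let $\varpi^{p-1}=-p$. Let $F^{(i)}=\mathbb Q_p\varpi^{-d_1}$ for $i\ge1$. Let $F^{(0)}=\mathbb Q_pf_0$, where $f_0=\mathbf 1_{p-1\mid d_0}$.

The spaces $F_l=\bigoplus_{i=0}^lF^{(i)}$ form a Mackey functor, with $F_l$ the value at $C_{p^l}$. Restriction drops the last coordinate, transfer is $q\mapsto(pq,0)$, and the Weyl actions are trivial. Let $D$ act on $F^{(i)}$ by $\kappa^{d_i}$.

For $r\ge1$, let $k_r$ be the least integer $\ge k$ that is divisible by $p^{r-1}$ and congruent to $-d_1$ modulo $p-1$. Put
$$f_r=\big(\mathbf 1_{k_r=k},\ \varpi^{k_r},\ \varpi^{k_r/p},\ \dots,\ \varpi^{k_r/p^{r-1}}\big)\in F_r,\qquad P_l=\sum_{r=0}^l\mathbb Z_p\operatorname{tr}_r^lf_r .$$
Let $P^-$ be the same construction for $-V$. With $\varphi$ denoting Euler's function, put
$$Q_l=\Big\{q\in F_l:\ p^{-l}\sum_{i=0}^l\varphi(p^i)\,q_iq_i^-\in\mathbb Z_p\ \text{ for all }q^-\in P_l^-\Big\}.$$

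**Theorem C.** *Suppose that $p^{n-1-i}\mid a_i$ for $1\le i\le n-2$. If $p=3$, suppose also that $p^{n-1}\mid a_0$. Then $P\subset Q$, and $(pkf_0,0,\dots,0)$ generates a direct summand of $Q_n/P_n$. Let $Q_n^\flat$ be the preimage of any complement, and put $Q^\flat_l=P_l+\operatorname{res}^n_lQ_n^\flat$. There are isomorphisms of Mackey functors*
$$\underline\pi_VJ\cong\ker(D-1\colon P\to P),\qquad \underline\pi_{V-1}J\cong Q^\flat/(D-1)P .$$

Here $Q^\flat=Q$ if $p-1\nmid d_0$ or $p^{n-1}\mid k$. For $p\geq5$ the theorem covers every even spoke weight for every $n$, and all of $RO(C_{p^2})$.

**Theorem D.** *Let $G=C_{p^2}$, with $p$ any odd prime, and let $t$ be the distance from $\mu_1=d_1+a_0/p$ to $(p-1)\mathbb Z$. Then*
$$\pi_{V-1}J\cong\begin{cases}\mathsf Z(h_1+1,\ h_2)&t\ge1,\\ \mathsf Z\big(\min(h_1,h_2),\ 1+\max(h_1,h_2)\big)&0<t<1,\\ \mathsf Z(\delta_1,\ \delta_2-\delta_1,\ \delta_3-\delta_2)&t=0,\end{cases}$$
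*where*
$$\begin{aligned}\delta_1&=\min\big(1+v(d_1),\ 1+v(d_2),\ v(a_1+a_0/p)\big),\\ \delta_2&=\min\big(2+v(d_0d_1),\ 2+v(d_1d_2),\ 1+v(a_0d_2)\big),\\ \delta_3&=4+v(d_0d_1d_2).\end{aligned}$$

For $n\ge3$ we do not determine the group structure in every $RO(G)$-degree. We also do not compute products.

The proofs use local ramification theory in place of the Toda brackets of [H]. The basis in §3 is adapted from Sen [S]. The estimate in Lemma 6.2 is a form of Tate's estimate for normalized traces [T]. The vectors $f_r$ are twisted versions of the basis found in [BHZ].

## 2. Reduction to algebra

Write $\Gamma=\mathbb Z_p^\times=\Delta\times\Gamma_1$, where $\Delta$ has order $p-1$ and $\Gamma_s=1+p^s\mathbb Z_p$. Let $\omega$ be the inclusion character of $\Delta$. The group $\Gamma$ acts by Adams operations. Put $\gamma=\psi^\kappa$ and $\gamma_s=\gamma^{p^{s-1}}$.

Let $A=KU_p^0(BS^1)=\mathbb Z_p[[x-1]]$. By Lubin–Tate theory, $A=\mathbb Z_p[[u]]$ for a coordinate $u$ with
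$$[p](u)=pu+u^p,\qquad [\delta](u)=\delta u\quad(\delta\in\Delta),\qquad \psi^gu=[g](u).$$
Let $K_l=\mathbb Q_p(\zeta_{p^l})$, with ring of integers $O_l$ and Galois automorphisms $\tau_g$ for $g\in\Gamma$. Choose the roots of unity compatibly, and let $u_l$ be the value of $u$ at $x=\zeta_{p^l}$. Then $u_0=0$, and we take $\varpi=u_1$. For $l\ge1$, $u_l$ is a uniformizer of $K_l$ whose norm to $K_1$ is $\varpi$.

Lift $V$ to $S^1$ using the characters $x^{p^i}$, $0\le i\le n$. The Euler class identifies its Thom module, with its Adams operations, with the fractional ideal $E_VA$, where $E_V=\prod_i[p^i](u)^{a_i}$. Since $KU_p^0(BC_{p^l})=A/[p^l](u)$, we obtain
$$M_l=M_l(V):=KU_p^0(BC_{p^l}^{\,V})=E_VA\big/[p^l](u)E_VA,$$
and the odd $K$-group vanishes. Restriction is the projection. Transfer from level $l-1$ to level $l$ is multiplication by the cyclotomic polynomial $\Phi_{p^l}(x)$. Since $x^b-1$ is a unit multiple of $[p^{v(b)}](u)$, our assumption on the form of $V$ loses nothing.

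The spectrum $J$ is the fibre of $\psi^g-1$ on $F(EG_+,KU_p)$, where $g$ is a topological generator of $\Gamma$ [B2, A.4.12–13; BGS]. Take $g$ to be $\kappa$ times a generator of $\Delta$. Since $\gamma$ is unipotent on $M_l/p$, the operator $\psi^g-1$ is invertible on the nontrivial $\Delta$-eigenspaces. Therefore
$$\underline\pi_VJ=\ker(\gamma-1\mid M^\Delta),\qquad \underline\pi_{V-1}J=M^\Delta/(\gamma-1).\tag{1}$$

Define coordinates $\chi_l\colon E_VA\to K_l$ by
$$\chi_l(E_Vf)=f(u_l)\prod_{i<l}u_{l-i}^{a_i}.$$
The power series $[gp^i](u)/[p^i](u)$ takes at $u_l$ the value $\tau_gu_{l-i}/u_{l-i}$ if $i<l$, and the value $g$ if $i\ge l$. Hence
$$\chi_l\psi^g=g^{d_l}\tau_g\chi_l.\tag{2}$$
The coordinates embed $M_l$ as a lattice in $K_0\oplus\dots\oplus K_l$. Restriction drops the last coordinate, and transfer is $q\mapsto(pq,0)$.

For $l\geq1$, the fractional ideal $\mathfrak a_l=\chi_l(M_l)$ has $\varpi$-adic valuation $\mu_{l-1}-d_l$. Since $[p^{l-1}](u_l)=\varpi$, the map $\chi_l$ gives isomorphisms
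$$M_l/\operatorname{tr}M_{l-1}\cong\mathfrak a_l,\qquad\ker(\operatorname{res}\colon M_l\to M_{l-1})\cong\varpi\mathfrak a_l.\tag{3}$$

For $l\ge1$ put $T_l=p^{1-l}\operatorname{Tr}_{K_l/K_1}$. The different of $K_l/K_1$ is $(p^{l-1})$, so
$$T_l(u_l^bO_l)=\varpi^{\lfloor b/p^{l-1}\rfloor}O_1.\tag{4}$$

*Proof of Theorem B(1).* For $l\geq1$, each $\Delta$-eigenspace of $K_l$ is the regular representation of $\Gamma_1/\Gamma_l$. On it, $\kappa^{d_l}\tau_\kappa-1$ has determinant $\pm(\kappa^{d_lp^{l-1}}-1)$, of valuation $l+v(d_l)$. Its kernel has dimension $\mathbf 1_{d_l=0}$. The coordinate $K_0$ contributes only if $p-1\mid d_0$, and then it contributes $\kappa^{d_0}-1$. Now apply (1) and (2). ∎

## 3. Invariants modulo $p$

Fix $s\ge1$. For $m\ge0$ put
$$z_{m,s}=\prod_{j=1}^m\gamma_s^{\,j-(m+1)/2}(u),\qquad z_{-m,s}=z_{m,s}^{-1}.$$
Half-integer powers of $\gamma_s$ make sense because $p$ is odd. For every $m\in\mathbb Z$, the series $z_{m,s}$ has leading term $u^m$ and $\Delta$-character $\omega^m$. The product telescopes:
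$$\gamma_sz_{m,s}/z_{m,s}=\gamma_s^{(1-m)/2}\big(\gamma_s^m(u)/u\big).\tag{5}$$

For $N<N'$ put $W[N,N')=u^N\mathbb F_p[[u]]/u^{N'}\mathbb F_p[[u]]$. Put $m^*=m+p^{s+v(m)}-1$ for $m\neq0$, and $0^*=\infty$.

**Lemma 3.1.** *The kernel of $\gamma_s-1$ on $W[N,N')$ has as a basis the $z_{m,s}$ with $N\le m<N'\le m^*$. Every nonzero element of the image has $u$-order $m^*$ for some $m\in[N,N')$.*

*Proof.* If $v(g-1)=r\ge1$, then $x^g-x$ has order $p^r$ modulo $p$. The order of $\psi^gu-u$ does not depend on the uniformizer, so it is also $p^r$. By (5), $(\gamma_s-1)z_{m,s}$ has order $m^*$. The map $m\mapsto m^*$ is injective, because $v(m^*+1)=v(m)$ for $m\ne0$. The $z_{m,s}$ with $N\le m<N'$ form a basis, so both statements follow. ∎

**Lemma 3.2.** *Let $N'=N+p^n$.*

1. *The $\Gamma$-invariants of $W[N,N')$ have dimension $n+\mathbf 1_{(p-1)p^n\mid N}$.*
2. *For $1\le s\le n$, the $\Gamma_s$-invariants of $W[N+1,N')$ have dimension $p^s-1+(n-s)\varphi(p^s)$.*

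*Proof.* (1) We count the $m\in[N,N')$ with $p-1\mid m$ and $m>N'-p^{1+v(m)}$, the last condition being vacuous for $m=0$. Let $c_i$ be $1$ if the unique multiple of $p^i$ in $[N'-p^i,N')$ is divisible by $p-1$, and $0$ otherwise.

For $i<n$, the interval $[N'-p^{i+1},N')$ contains $p$ multiples of $p^i$. Of these, $1+c_i$ are divisible by $p-1$, and exactly $c_{i+1}$ of those have valuation greater than $i$. We must discard the left endpoint, which has been counted precisely when $v(N)=i$ and $p-1\mid N$. Finally, the unique multiple of $p^n$ in $[N,N')$ contributes $c_n$. The total is
$$n+c_0-\mathbf 1_{v(N)<n,\ p-1\mid N},$$
and $c_0=\mathbf 1_{p-1\mid N}$.

(2) For $i<n-s$, the relevant $m$ of valuation $i$ are those in $(N'-p^{s+i},N')$. There are $\varphi(p^s)-\mathbf 1_{v(N)=i}$ of them. All multiples of $p^{n-s}$ in $(N,N')$ are relevant, and there are $p^s-\mathbf 1_{v(N)\ge n-s}$ of those. Add these numbers. ∎

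*Proof of Theorem B(2).* Since $[p^i](u)\equiv u^{p^i}$ modulo $p$, we have $M_n/p=W[N,N+p^n)$ with $N=p^n\mu_n$. The kernel and cokernel of $\gamma-1$ on $(M_n/p)^\Delta$ have the same dimension. Apply Lemma 3.2(1). ∎

## 4. Stunted lens spectra

In this section put $M=M_n(k\lambda)=KU_p^0(BG^\infty_{2k})$. The cofibre sequence defining $S^\sigma$ gives
$$L:=KU_p^0(BG_{2k+1}^\infty)=\ker(\chi_0\colon M\to\mathbb Z_p),\qquad KU_p^1(BG_{2k+1}^\infty)=0.$$
By (2), $L\otimes\mathbb Q=K_1\oplus\dots\oplus K_n$ with the Galois action. Also $L/p=W[k+1,k+p^n)$. Put $\Lambda_l=\mathbb Z_p[\gamma]/(\gamma_l-1)$, and denote $\omega^j$-eigenspaces by a superscript $(j)$.

We use the following theorem of Torrecillas and Weigel [TW, Theorem A]. *A $\mathbb Z_p$-lattice with an action of a finite cyclic $p$-group is a permutation lattice if and only if its $H^1$ vanishes for every subgroup.*

**Proposition 4.1.** *For all $k$ and $j$ we have $L^{(j)}\cong\bigoplus_{l=1}^n\Lambda_l$. Thus $L\cong\bigoplus_{l=1}^n\mathbb Z_p[(\mathbb Z/p^l)^\times]$ as a $\Gamma$-module.*

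*Proof.* The rank of $L^{\Gamma_s}$ is $\sum_{l=1}^n\varphi(p^{\min(l,s)})$. By Lemma 3.2(2) this equals the dimension of $(L/p)^{\Gamma_s}$. So every invariant modulo $p$ lifts to an invariant. The Bockstein sequence then shows that the finite $p$-group $H^1(\Gamma_s/\Gamma_n,L)$ has no $p$-torsion, so it vanishes.

Each $L^{(j)}$ is therefore a permutation lattice for $\Gamma_1/\Gamma_n$. A permutation lattice for a cyclic group is determined by its rationalization, and the normal basis theorem identifies that. ∎

Let $\mathcal N=\sum_{a=0}^{p^n-1}x^a$ be the regular representation. Put $w=v(k)$ and $s=\max(1,n-w)$. Put $\eta=1$ if $w<n$, and $\eta=(\kappa^k-1)/p^n$ if $w\ge n$.

**Proposition 4.2.** *There are an element $y\in M^{(k)}$ with $\chi_0(y)=1$ and a decomposition $L^{(k)}=\bigoplus_l\Lambda_le_l$ such that*
$$(\gamma-\kappa^k)y=\eta e_s,\qquad \mathcal Ny=\begin{cases}p^n(\kappa^{kp^{s-1}}-1)^{-1}(\gamma_s-1)y&w<n,\\ e_1+p^ny&w\ge n.\end{cases}$$

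*Proof.* Take $y=z_{k,s}$. Since $\gamma_s^k\in\Gamma_n$, formula (5) shows that $\gamma_s$ fixes the coordinates $\chi_l(y)$ for $l\ge1$. Comparing coordinates gives
$$(\gamma_s-1)y=(\kappa^{kp^{s-1}}-1)p^{-n}\mathcal Ny.\tag{6}$$
If $w<n$, the coefficient of $\mathcal Ny$ is a unit.

Put $e=(\gamma-\kappa^k)y$ if $w<n$, and $e=(\mathcal N-p^n)y$ if $w\geq n$. In both cases $e\in L^{(k)}$, $\gamma_se=e$, and $(\gamma-\kappa^k)y=\eta e$. It remains to show that $e$ can serve as $e_s$.

Put $q=p^{s-1}$. Modulo $p$, the element $(\gamma-1)^{q-1}e$ is a unit multiple of $\mathcal Ny$. This follows from (6) if $w<n$, and is immediate otherwise. So it has $u$-order $k+p^n-1$.

This order is not $m^*$ for any $m\in(k,k+p^n)$. Indeed, if $w<n$, equality would force $v(m)=w$ and then $m=k$. If $w\ge n$, it would force $p^n\mid m$, which is impossible. Lemma 3.1 therefore gives
$$(\gamma-1)^{q-1}e\notin(\gamma-1)^qL+pL.\tag{7}$$

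Write $e=\sum_l\xi_le_l$ in any decomposition from Proposition 4.1. For $l<s$, the operator $(\gamma-1)^{q-1}$ kills $\Lambda_l/p$. For $l>s$, the element $\xi_l$ is fixed by $\gamma_s$, so it lies in the maximal ideal $(p,\gamma-1)$. By (7), $\xi_s$ is a unit. Since $\gamma_se=e$, we may replace $e_s$ by $e$. ∎

*Proof of Theorem A.* (1) Put $X=BG^\infty_{2k+1}$ and $Y=BG_1^\infty=\Sigma^\infty BG$. Both have finitely generated free $KU_p$-cohomology, concentrated in even degrees. So $L_{K(1)}(KU\wedge Y)$ is a finite free $KU_p$-module, dual to $F(Y,KU_p)$ [HS, §8]. Hence
$$[X,L_{K(1)}(KU\wedge Y)]=\operatorname{Hom}(KU_p^0Y,KU_p^0X),$$
with $\psi^g$ acting by conjugation. The fibre of $\psi^g-1$ on $L_{K(1)}(KU\wedge Y)$ is $L_{K(1)}Y$. So the equivariant isomorphism supplied by Proposition 4.1 is realized by a map $X\to L_{K(1)}Y$, which is a $K(1)$-equivalence.

(2)–(4) Suspension by $2m$ multiplies $\psi^g$ by $g^m$. So we need the kernel and cokernel of $\gamma-\kappa^{-m}$ on $L^{(-m)}$ and on $M^{(-m)}$. The ranks of the kernels follow from (2). We have $\Lambda_l/(\gamma-\kappa^{-m})=\mathbb Z_p/p^lm$, and $M^{(-m)}=L^{(-m)}$ unless $p-1\mid k+m$. This proves parts 2 and 4.

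If $p-1\mid k+m$, Proposition 4.2 presents the cokernel by generators $e_1,\dots,e_n,y$ and relations
$$p^lm\,e_l=0,\qquad(\kappa^{-m}-\kappa^k)y=\eta e_s.\tag{8}$$
The block on $e_s$ and $y$ has determinant of valuation $s+1+v(m)+v(k+m)$. Its entries have valuations $s+v(m)$, $1+v(k+m)$ and $v(\eta)=\max(0,w+1-n)$. The least of these is $b$, because $v(\eta)\le w$ and because $s=1$ whenever $v(\eta)>0$. This proves part 3. ∎

The inclusions $S^0\subset S^\sigma\subset S^\lambda$ induce the Euler class maps
$$\pi_{i+1,2k+1}\xrightarrow{a}\pi_{i,2k}\xrightarrow{a}\pi_{i-1,2k-1}.$$

**Corollary 4.3.** *Let $i=2k+2m-1$. If $p-1\nmid k+m$, both maps are isomorphisms. Otherwise, in the presentation (8):*

- *The first map sends the generators of $\bigoplus_l\mathbb Z_p/p^lm$ to the $e_l$.*
- *Restriction to the trivial group kills the $e_l$ and sends $y$ to a generator of $\pi_iS_{K(1)}$.*
- *The transfer of that generator is $p^n\dfrac{\kappa^{-mp^{s-1}}-1}{\kappa^{kp^{s-1}}-1}\,y$ if $w<n$, and $e_1+p^ny$ if $w\ge n$.*
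- *The second map is the quotient by this transfer.*

*Proof.* On $K$-theory the first map is the inclusion $L\subset M$. The second is multiplication by the Euler class of $\lambda$, which maps $M$ onto $KU_p^0(BG^\infty_{2k-1})$ with kernel $\mathbb Z_p\mathcal Ny$. Restriction is $\chi_0$, and the transfer of $1$ is $\mathcal Ny$. Apply Proposition 4.2. ∎

## 5. Arbitrary degrees

Put $H_l=M_l(V)^\Delta/(\gamma-1)$.

**Proposition 5.1.** *Let $l\ge2$, and suppose that $d_0\cdots d_l\ne0$ and $\mu_{l-1}\notin(p-1)\mathbb Z$. Put $C=\mathbb Z_p/pd_l$.*

1. *Suppose that $l$ is not resonant, or that every nonzero cyclic summand of $H_{l-1}$ has order at least $|C|$. Then $pH_l\cong H_{l-1}\oplus pC$.*
2. *Suppose that $l$ is resonant and $H_{l-1}$ is cyclic of order at most $|C|$. Then $pH_l\cong pH_{l-1}\oplus C$.*

*Proof.* Put $H=H_l$, $H'=H_{l-1}$ and $B=H'\oplus C$. Our hypothesis implies $\mu_l\notin(p-1)\mathbb Z$. By Theorem B(1,2), both $H$ and $B$ need exactly $l$ generators, and $|H|=p^{l-1}|B|$.

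Let $\chi$ be $\varpi^{d_l}\chi_l$ times a power of $p$, chosen so that $\mathfrak a=\chi(M_l)$ has $\varpi$-adic valuation $\mu\in(-1,p-2]$. Then $\mu\equiv\mu_{l-1}$ modulo $p-1$, so $\mu\ne0$. By (2), $\chi$ is equivariant for the Galois action of $\Delta$.

We have $\varpi\mathfrak a\cap\mathbb Q_p=p\mathbb Z_p$. By (3) there is an element $\epsilon\in M_l^\Delta$ with $\operatorname{res}\epsilon=0$ and $\chi(\epsilon)=p$, and it spans a saturated sublattice. Put $\beta=T_l\chi$. By (4),
$$\beta(M_l^\Delta)=\varpi^{\lfloor\mu\rfloor}O_1\cap\mathbb Q_p,\qquad\beta\big((\ker\operatorname{res})^\Delta\big)=\varpi^{\lfloor\mu\rfloor+1}O_1\cap\mathbb Q_p.\tag{9}$$

Let $\gamma$ act on $\mathbb Z_p$ by $\kappa^{d_l}$. We have equivariant maps
$$M_{l-1}^\Delta\oplus\mathbb Z_p\xrightarrow{\ \iota=(\operatorname{tr},\epsilon)\ }M_l^\Delta\xrightarrow{\ \rho=(\operatorname{res},\beta)\ }M_{l-1}^\Delta\oplus\mathbb Z_p,\qquad\rho\iota=p.$$
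They induce maps $\iota\colon B\to H$ and $\rho\colon H\to B$.

The operator $\gamma-1$ is rationally invertible on $M_l^\Delta$. So the inclusion of a saturated $\gamma$-stable sublattice stays injective on coinvariants. In particular, $\iota$ is injective on each of $H'$ and $C$.

*Case $1\le\mu\le p-2$.* Both groups in (9) are $p\mathbb Z_p$. So $M_l^\Delta=\mathbb Z_p\epsilon\oplus\ker\beta$, and correspondingly $H=C\oplus\widetilde H$. The group $\widetilde H$ needs $l-1$ generators. Restriction maps it onto $H'$ with kernel of order $p^{l-1}$. This kernel contains $\operatorname{tr}(H'[p])$, which has order $p^{l-1}$ and so equals $\widetilde H[p]$. Hence $p\widetilde H\cong H'$. This settles the nonresonant case.

*Case $0<\mu<1$.* The groups in (9) are $\mathbb Z_p$ and $p\mathbb Z_p$. So $\rho(H)$ is the kernel of a map $B\to\mathbb Z/p$ that is nonzero on both summands, and $|\ker\rho|=p^l$. On lattices, the cokernel of $\iota$ is $\mathfrak a^\Delta/p\mathbb Z_p$, which is torsion-free. So $\iota$ is injective on $B$. Comparing orders gives $\iota(B[p])=H[p]=\ker\rho$. Hence $pH\cong\ker(B\to\mathbb Z/p)$.

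*Case $-1<\mu<0$.* Both groups in (9) are $\mathbb Z_p$, so $\rho$ is onto and induces $H/p\cong B/p$. Since $\rho\iota=p$, we get $\iota(B)\subset pH$. On lattices, the cokernel $\mathfrak a^\Delta/p\mathbb Z_p$ of $\iota$ has torsion subgroup $\mathbb Z/p$. By the snake lemma, the kernel of $\iota$ on $B$ has order $p$. Comparing orders gives $\iota(B)=pH$. So $pH$ is the quotient of $B$ by an element of order $p$ whose two components are both nonzero.

In the last two cases write $B=B_1\oplus B_2$, where $B_2=C$ for part 1 and $B_2=H'$ for part 2. Then $B_2$ is cyclic, of order at most that of any nonzero cyclic summand of $B_1$.

Consequently every map $B_1\to\mathbb Z/p$ lifts through a given surjection $B_2\to\mathbb Z/p$. Likewise every element of $B_1[p]$ is the image of a given generator of $B_2[p]$ under some map $B_2\to B_1$. A triangular automorphism of $B$ therefore removes the $B_1$-component of the functional, or of the element. So $pH\cong B_1\oplus pB_2$. ∎

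*Proof of Theorem B(3), and of Theorem D for $t>0$.* Since $\mu_1\notin(p-1)\mathbb Z$, no $\mu_l$ with $l\geq1$ lies in $(p-1)\mathbb Z$.

First suppose that all $d_l$ are nonzero. Then $H_1$ is cyclic of order $p^{h_1}$. Since $H_l$ needs exactly $l$ generators, $pH_l\cong\mathsf Z(b_1,\dots,b_l)$ implies $H_l\cong\mathsf Z(b_1+1,\dots,b_l+1)$. Both statements now follow from Proposition 5.1 by induction.

In general, add $(p-1)p^r$ copies of the trivial character to $V$, with $r$ large. This changes $\psi^g$ by a scalar congruent to $1$ modulo $p^r$, so it preserves $H_n/p^r$. It makes every $d_l$ nonzero, and it preserves the $\mu_l$ modulo $p-1$ and all finite $h_l$. An infinite $h_l$ becomes at least $r+1$, with equality if $l\geq2$. So the hypotheses persist. Now let $r\to\infty$. ∎

## 6. Mackey functors

We assume the hypotheses of Theorem C, and write $z_m=z_{m,1}$.

Put $y'=\prod_{i\ge1}z_{a_i}([p^i](u))$. Multiplication by $y'$ is an isomorphism of Mackey functors $M(k\lambda)\to M(V)$. The element $y'$ has $\Delta$-character $\omega^{d_1}$. Write $\gamma y'=\theta y'$ with $\theta\in A^\times$. By (5) and the divisibility of the $a_i$,
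$$\theta(0)=\kappa^{d_1},\qquad\theta(u_l)=\kappa^{d_l}\quad(1\le l\le n).$$
So the image of $\theta$ in $\mathbb Z_p[x]/(x^{p^n}-1)$ is $\Gamma$-invariant. It is therefore a $\mathbb Z_p$-linear combination of permutation representations.

Let $U_l=M_l(k\lambda)^{(-d_1)}$, and put $\Psi=\theta\gamma$. By (1), we must find the kernel and cokernel of $\Psi-1$ on $U$. From now on, $\gamma$ and the coordinates $\chi_i$ are those of $M(k\lambda)$.

Applying $T_i$ in each coordinate $i\ge1$ gives a projection $T\colon U\otimes\mathbb Q\to F$. It commutes with restriction, transfer, $\gamma$ and $\Psi$, and $\Psi$ acts on $F$ as $D$. Put $U^0=U\cap\ker T$.

**Lemma 6.1.** *We have $U\cap F=P$ and $T(U)=Q$. The restriction maps of $U^0$ are onto, and $U^0\subset(\gamma-1)U$.*

*Proof.* If $p^{l-1}\mid m$, then $z_m(u_l)$ is a power of the norm of $u_l$, namely $\varpi^{m/p^{l-1}}$. So $z_{k_r}\in U_r$ has coordinate vector $f_r$. By the choice of $k_r$, its last coordinate generates $u_r^kO_r\cap F^{(r)}$.

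An element of $U_r\cap F_r$ with last coordinate zero is a transfer from $U_{r-1}\cap F_{r-1}$, by (3). Induction gives $U\cap F=P$. The same argument shows that $\operatorname{tr}\colon U_{r-1}/P_{r-1}\to U_r/P_r$ is injective with torsion-free cokernel.

Let $U^-$ be the analogue of $U$ for $-V$. Taking the coefficient of the trivial character in a product gives a perfect pairing of $U_l$ with $U_l^-$:
$$\langle f,f^-\rangle=p^{-l}\sum_{i\le l}\operatorname{Tr}_{K_i/\mathbb Q_p}\big(\chi_i(f)\chi_i(f^-)\big).$$
Under it, restriction is adjoint to transfer. The sublattice $P^-_l$ is saturated, so $T(U_l)$ is its dual lattice $Q_l$. Also $U_l^0$ is dual to $U^-_l/P_l^-$. Dualizing the statement about transfers shows that restriction on $U^0$ is onto.

Finally, $U_l^0$ is the kernel of the norm of $\Gamma_1/\Gamma_l$ on the permutation lattice of Proposition 4.1, taken at level $l$. So it lies in the image of $\gamma-1$. ∎

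Put $\bar U=U/(\Psi-1)U^0$. Both $Q$ and $U/(\Psi-1)U$ are quotients of $\bar U$, and $P$ embeds in $\bar U$.

**Lemma 6.2.** *On $\bar U/P$ we have $\operatorname{tr}\circ\operatorname{res}=p$ between adjacent levels.*

*Proof.* The kernel of $T_l$ on $O_l$ is
$$O_l^\perp=\bigoplus_{i=2}^l\ \bigoplus_{b=1}^{p-1}O_{i-1}\zeta_{p^i}^b,$$
and $O_l=O_1\oplus O_l^\perp$. In coordinate $l$ we have $\Psi=\kappa^{d_l}\tau_\kappa$. The operator $\Psi^{p^{i-2}}-1$ acts on $O_{i-1}\zeta_{p^i}^b$ by the scalar $\kappa^{d_lp^{i-2}}\zeta-1$, where $\zeta$ is a primitive $p$-th root of unity. This scalar is a unit multiple of $\varpi$. Hence
$$\varpi O_l^\perp\subset(\Psi-1)O_l^\perp.$$

Let $f\in U_l$. Put $\xi=\chi_l(f)$ and $a=\lfloor k/p^{l-1}\rfloor$, so that $\xi\in\varpi^aO_l$. The element $pf-\operatorname{tr}\operatorname{res}f$ has coordinates $(0,\dots,0,p\xi)$. By the inclusion above,
$$p\xi=pT_l\xi+(\Psi-1)\xi',\qquad pT_l\xi\in\varpi^{a+p-1}O_1,\quad\xi'\in\varpi^{a+p-2}O_l^\perp.$$
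We may take $\xi'$ in the same $\Delta$-eigenspace as $\xi$.

Since $p\ge5$ or $p^{l-1}\mid k$, we have $a+p-2\ge1+k/p^{l-1}$. So $pT_l\xi$ and $\xi'$ lie in $\varpi u_l^kO_l$. By (3), $(0,\dots,0,pT_l\xi)\in P_l$ and $(0,\dots,0,\xi')\in U_l^0$. ∎

*Proof of Theorem C.* By (2), $\Psi-1$ is injective on the lattice $U_l/P_l$. This gives the formula for $\underline\pi_VJ$. It also gives an exact sequence
$$0\to P/(D-1)P\to\underline\pi_{V-1}J\to Y\to0,\qquad Y=(U/P)/(\Psi-1).\tag{10}$$
On $U_l/P_l$, both $\Psi-1$ and $\gamma-1$ have determinant of valuation $\sum_{i=1}^l(i-1)$. In particular $|Y_l|=p^{l(l-1)/2}$.

*Step 1: the quotient $X=Q/P$.* Its restrictions are onto. Its transfers are injective, by (3). It satisfies $\operatorname{tr}\operatorname{res}=p$, by Lemma 6.2. So restriction identifies
$$X_l=X_n/X_n[p^{n-l}].\tag{11}$$
Also $X_0=0$.

On $F$, the operator $\gamma$ multiplies coordinate $0$ by $\kappa^k$ and fixes the others. So $(\gamma-1)X_n$ is generated by $c=(pkf_0,0,\dots,0)$. If $f_0=0$ or $p^{n-1}\mid k$, then $c=0$ in $X_n$. Otherwise put $w=v(k)$; then $c$ has order $p^{n-1-w}$.

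In the latter case let $q^-=T(z_{-k})\in T(U_n^-)$. Its coordinate $0$ is $1$, and its restriction to level $w+1$ lies in $P^-$. By (11) for $-V$, we have $p^{n-1-w}q^-\in P_n^-$. Pairing with $q^-$ therefore defines a map
$$X_n\to p^{w+1-n}\mathbb Z_p/\mathbb Z_p,$$
which sends $c$ to the generator $p^{1-n}k$. So $c$ generates a direct summand.

Put $X^\flat=Q^\flat/P$. It is a sub-Mackey functor of $X$, and (11) gives $X=X^\flat\oplus(\gamma-1)X$. Since $U^0\subset(\gamma-1)U$, we obtain $X^\flat\cong(U/P)/(\gamma-1)$. Hence
$$|X_l^\flat|=|Y_l|.\tag{12}$$

*Step 2: lifting $X^\flat$ to $\bar U/P$.* Decompose $X_n^\flat$ into cyclic groups, and let $\xi$ be one of the generators, of order $p^j$. By (11), $\xi$ restricts to zero at level $n-j$. Since restriction on $U^0$ is onto, $\xi$ has a lift $\tilde\xi\in\bar U_n/P_n$ that also restricts to zero at level $n-j$.

By Lemma 6.2, $\operatorname{res}^n_l\tilde\xi$ is killed by $p^{\max(0,j-n+l)}$. By (11), the assignments $\operatorname{res}^n_l\xi\mapsto\operatorname{res}^n_l\tilde\xi$ therefore define homomorphisms $X_l^\flat\to\bar U_l/P_l$. They commute with restriction by construction. They commute with transfer because every element is a restriction and $\operatorname{tr}\operatorname{res}=p$.

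Since $\bar U$ is the pullback $Q\times_X(\bar U/P)$, we obtain a map of Mackey functors $Q^\flat\to\bar U$ that is the identity on $P$. It induces
$$Q^\flat/(D-1)P\longrightarrow\underline\pi_{V-1}J.$$

*Step 3: this map is an isomorphism.* By (10) and (12), it suffices to show that $X^\flat\to Y$ is onto. Restriction on $Y$ is onto, so we need only treat level $n$.

By Lemma 6.2, a permutation representation acts on $\bar U_n/P_n$ by its dimension. So $\theta$ acts there by $\kappa^{d_1}$, which is $1$ modulo $p$. Using $U^0\subset(\gamma-1)U$ again, we get
$$Y_n/p=(\bar U_n/P_n)/(p,\gamma-1)=X_n/(p,\gamma-1).$$
The group $X_n^\flat$ maps onto this quotient. By Nakayama's lemma it maps onto $Y_n$. ∎

**Remark.** Let $V=k\lambda+m\mathbb C$ with $k+m\ne0$. Then $\pi_{2(k+m)}S_{K(1)}=0$. The cofibre sequence for $S^\sigma$ therefore identifies the odd-weight Mackey functor $\underline\pi_{2k+2m,\,2k+1}$ with the kernel of restriction to the trivial group in $\underline\pi_{V-1}J$. So Theorem C determines it as well.

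## 7. The remaining case for $C_{p^2}$

*Proof of Theorem D for $t=0$.* Here $p\mid a_0$ and $p-1\mid d_0$. So Theorem C applies for every odd $p$, with $Q^\flat=Q$ and $k_1=k_2=k$.

Put $D_i=\kappa^{d_i}-1$ and $b_r=p^{-r}\sum_{i\le r}\varphi(p^i)D_i$. Pairing the basis of $P_2$, multiplied by $D-1$, against the basis of $P_2^-$ shows that $\pi_{V-1}J$ has presentation matrix
$$\begin{pmatrix}p^2b_0&pb_0&b_0\\ pb_0&pb_1&b_1\\ b_0&b_1&b_2\end{pmatrix}.$$
We have $pb_r=b_{r-1}+(p-1)D_r$. So row operations reduce this matrix to
$$\begin{pmatrix}0&pD_1&D_1\\0&0&D_2\\b_0&b_1&b_2\end{pmatrix}.$$
The ideals of minors of sizes $1$, $2$ and $3$ are
$$(D_1,D_2,b_2),\qquad(D_0D_1,\ D_1D_2,\ b_1D_2),\qquad(pD_0D_1D_2).$$

To evaluate them, use
$$b_1=D_1+\frac{D_0-D_1}{p},\qquad b_2=D_2+\frac{D_1-D_2}{p}+\frac{D_0-D_1}{p^2},$$
together with $v(D_i)=1+v(d_i)$ and $D_i-D_{i+1}\in pa_i(1+p\mathbb Z_p)$. The first ideal contains $pa_1$, so it equals $(pd_1,\,pd_2,\,a_1+a_0/p)$. The second equals $(p^2d_0d_1,\,p^2d_1d_2,\,pa_0d_2)$. The third is $(p^4d_0d_1d_2)$.

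These ideals have valuations $\delta_1,\delta_2,\delta_3$, which gives the stated Smith normal form. ∎

## References

[B1] W. Balderrama, *The $C_2$-equivariant $K(1)$-local sphere*, Math. Z. 312 (2026), article 52.

[B2] W. Balderrama, *Total power operations in spectral sequences*, Trans. Amer. Math. Soc. 377 (2024), 4779–4823.

[BHZ] W. Balderrama, Y. Hou and S. Zhang, *$C_{p^n}$-equivariant Mahowald invariants*, arXiv:2411.00421.

[BGS] P. Bonventre, B. Guillou and N. Stapleton, *On the $KU_G$-local equivariant sphere*, arXiv:2204.03797.

[C+] T. Carawan, R. Field, B. Guillou, D. Mehrle and N. Stapleton, *The homotopy of the $KU_G$-local equivariant sphere spectrum*, J. Homotopy Relat. Struct. 18 (2023), 543–561.

[HSW] J. Hahn, A. Senger and D. Wilson, *Odd primary analogs of real orientations*, Geom. Topol. 27 (2023), 87–129.

[HS] M. Hovey and N. Strickland, *Morava $K$-theories and localisation*, Mem. Amer. Math. Soc. 139 (1999), no. 666.

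[H] P. Huang, *The equivariant $K(1)$-local sphere at odd primes*, arXiv:2609.17277.

[Li] Y. Li, *On the equivariant $KU_G$-local sphere for finite abelian groups*, arXiv:2605.30285.

[S] S. Sen, *On automorphisms of local fields*, Ann. of Math. 90 (1969), 33–46.

[T] J. Tate, *$p$-divisible groups*, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158–183.

[TW] B. Torrecillas and Th. Weigel, *Lattices and cohomological Mackey functors for finite cyclic $p$-groups*, Adv. Math. 244 (2013), 533–569.
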